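# Barycenters with holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Wasserstein barycenter of three smooth positive densities on a flat torus may have a discontinuous density and a hole in its support, and that the corresponding multi-marginal optimal maps may be discontinuous. The holes come from a rigid configuration of seven points; they survive perturbation and appear on every closed Riemannian manifold of dimension at least two.

## 1. Introduction

All distances are written as $|a-b|$. We fix positive weights $\lambda_1,\dots,\lambda_m$ with sum $1$.

**Stars and plans.** Let $X$ be a Euclidean space or a closed connected Riemannian manifold. A *star* in $X$ is an array $\xi=(z;x_1,\dots,x_m)$. We call $z$ its *pole* and $x_i$ its *leaves*. The *energy* of the star is
$$E(\xi)=\sum_i\lambda_i\,|z-x_i|^2.$$

Let $\mu_1,\dots,\mu_m$ be probability measures on $X$ with finite second moments. A *plan* is a probability measure on stars such that the $i$-th leaf has distribution $\mu_i$ for each $i$. A plan is *optimal* if it minimizes the mean energy.

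A *barycenter* of $\mu_1,\dots,\mu_m$ is a measure $\nu$ that minimizes $\sum_i\lambda_i\,W_2(\nu,\mu_i)^2$, where $W_2$ is the Wasserstein distance. The pole of an optimal plan is distributed as a barycenter. Conversely, any optimal couplings of a barycenter with the $\mu_i$ can be glued into an optimal plan. Forgetting the pole, we get a solution of the *multi-marginal* transport problem with cost $\min_z E$.

**The regularity problem.** Suppose that the $\mu_i$ have smooth positive densities. Is the same true for their barycenter? Are the maps that send the first leaf to the pole and to the other leaves smooth, or at least continuous?

For $m=2$ on a flat torus both answers are positive, by the theory of Luis Caffarelli [3] and its periodic version by Dario Cordero-Erausquin [5]. On the real line they are positive for any $m$, since one simply averages quantile functions.

For $m\ge3$, the multi-marginal maps in Euclidean space were constructed by Wilfrid Gangbo and Andrzej Święch [7]. Barycenters were introduced by Martial Agueh and Guillaume Carlier [1], who proved that the barycenter has a bounded density if one of the $\mu_i$ does. Young-Heon Kim and Brendan Pass [8] extended this theory to manifolds. Further regularity leads to an obstacle problem for a system of Monge–Ampère equations and, as far as we know, has remained open; see [1], [4] and the survey [13]. We answer both questions in the negative.

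**1.1. Main theorem.** *Let $X$ be a flat torus of dimension $n\ge2$, and let $m\ge3$. For any choice of weights there are probability measures $\mu_1,\dots,\mu_m$ with $C^\infty$ strictly positive densities, the first one constant, such that the optimal plan is unique and the following holds.*

*(i) The density of the barycenter vanishes on a nonempty open set and jumps across a smooth hypersurface. In particular, it has no continuous version.*

*(ii) The plan is given by maps $x_1\mapsto z$ and $x_1\mapsto x_i$, $i=2,\dots,m$. None of these maps has a continuous version.*

*The same conclusions hold in $\mathbb R^n$ for some smooth positive densities with finite second moments, and also for some densities that are smooth and positive on a closed cube and zero outside it.*

The proof occupies Sections 3 and 4. It shows that the $L^\infty$ bound of Agueh and Carlier cannot be improved to a $C^0$ or $W^{1,1}$ bound, however smooth the data are.

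The closest earlier example known to us is due to Filippo Santambrogio and Xu-Jia Wang [14]. They found two measures with convex supports whose barycenter has nonconvex support. That effect concerns the boundary, and it disappears on the torus.

**Riemannian manifolds.** For two measures on a closed manifold, continuity of optimal transport is decided by curvature. The weak Ma–Trudinger–Wang condition is necessary, by the work of Grégoire Loeper [11] and of Alessio Figalli, Ludovic Rifford and Cédric Villani [6]. Its sufficiency is proved in the recent preprint [12]. For three measures, no curvature condition helps.

**1.2. Theorem.** *Let $M$ be a closed connected Riemannian manifold of dimension at least $2$, and let $m\ge3$. For any choice of weights there are a ball $B\subset M$ and a nonempty weakly open set of arrays $(\mu_1,\dots,\mu_m)$ of probability measures with the following properties.*

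*(i) Every barycenter $\nu$ of such an array satisfies $\nu(B)=0$.*

*(ii) If $\mu_1$ has full support, then there is no continuous optimal map from $\mu_1$ to $\nu$.*

This is proved in Section 5. Applying the heat flow to an array in this open set, we get the following.

**1.3. Corollary.** *The conclusions of Theorem 1.2 hold for some measures with smooth positive densities. On round spheres and flat tori the densities can be taken real-analytic.*

**Rigid configurations.** The form of our rigidity lemma (2.1) follows the work of Nina Lebedeva, Anton Petrunin and Vladimir Zolotov [9]. They express the geometric conditions for continuity of optimal transport as a comparison between a tree with two poles and a model in Hilbert space. To extract information from the comparison, they use rigidity in Kirszbraun's theorem and a seven-point configuration in which pairs of opposite points pin the model down.

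Two stars of an optimal plan also form a tree with two poles, and optimality gives a comparison for this tree. It says that each of $m$ maps is short; that is, distance-nonexpanding. In Section 2 we arrange six poles in three opposite pairs, so that each pair pins down one of the maps at a seventh pole. The three forced values turn out to be inconsistent, so the seventh pole cannot occur.

This obstruction is close to a known phenomenon in convex analysis. Sedi Bartz, Heinz Bauschke, Hung Phan and Xianfu Wang [2] related multi-marginal monotonicity to decompositions of the identity into firmly nonexpansive maps. Tongseok Lim [10] showed that for three or more conjugate convex functions, maximal monotonicity holds on the line and can fail in higher dimensions. What we add is a realization of such a failure by smooth positive densities, its stability, and the jump of the density.

## 2. Seven poles

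**Comparison for two stars.** Let $\xi$ and $\bar\xi$ be stars in the support of an optimal plan. Exchange their $i$-th leaves and choose new poles arbitrarily. The resulting stars $\eta$ and $\bar\eta$ satisfy
$$E(\xi)+E(\bar\xi)\le E(\eta)+E(\bar\eta).\tag{1}$$
Otherwise, making this exchange for equal small masses near $\xi$ and $\bar\xi$ would lower the mean energy and keep the distributions of the leaves.

Suppose $X=\mathbb R^n$. For given leaves, the least energy is $\sum\lambda_i|x_i|^2-|\sum\lambda_ix_i|^2$, and it is attained only at
$$z=\sum_i\lambda_ix_i.$$
A star with this pole will be called *balanced*. Taking $\bar\xi=\xi$ in (1), we see that all stars in the support are balanced.

For balanced stars, set $\Delta=\lambda_i(x_i-\bar x_i)$. With the best choice of new poles, (1) reads
$$|z|^2+|\bar z|^2\ge|z-\Delta|^2+|\bar z+\Delta|^2.$$
This is equivalent to
$$\bigl|(2\lambda_ix_i-z)-(2\lambda_i\bar x_i-\bar z)\bigr|\le|z-\bar z|.\tag{2}$$
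Two balanced stars will be called *compatible* if (2) holds for every $i$. Note that compatible stars with the same pole coincide.

**Three functions on the plane.** Choose unit vectors $e_1,e_2,e_3\in\mathbb R^2$ with zero sum. For $z\in\mathbb R^2$, set $t_j=\langle z,e_j\rangle$. Then
$$\sum_jt_j^2=\tfrac32|z|^2,\qquad\sum_jt_j^4=\tfrac98|z|^4.\tag{3}$$

Set $b=\frac1{50}$. Choose a smooth even function $k\colon\mathbb R\to\mathbb R$ such that
$$k(t)=b\,\bigl(\tfrac13t^4-\tfrac12t^2+\tfrac18\bigr)\quad\text{for }|t|\le2,$$
and $k''$ is nondecreasing on $[0,\infty)$ and at most $\frac13$. This is possible since $k''(t)=b(4t^2-1)$ for $|t|\le 2$ and $15b<\frac13$. Set
$$g(t)=\tfrac13t^2-k(t),\qquad W(z)=\sum_jk(t_j).$$
Then $g''\ge\frac13$, and both $g''$ and $D^2W$ are bounded. By (3),
$$\sum_jg(t_j)=\tfrac12|z|^2-W(z),\tag{4}$$
$$W(z)=\tfrac{3b}8\,(|z|^2-1)^2\quad\text{for }|z|\le2.\tag{5}$$

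Set $\alpha_1=\lambda_1$, $\alpha_2=\lambda_2$ and $\alpha_3=\lambda_3+\dots+\lambda_m$. On the closed unit disc, define
$$T_j(z)=\frac{g'(t_j)}{\alpha_j}\,e_j,\qquad j=1,2,3.\tag{6}$$
Thus $T_j$ collapses each chord perpendicular to $e_j$ to a point. For $i>3$, set $T_i=T_3$ and $e_i=e_3$. Differentiating (4), we get
$$\sum_{i=1}^m\lambda_iT_i(z)=z-\nabla W(z).\tag{7}$$

In $\mathbb R^n$ we write $z=(z',z'')\in\mathbb R^2\times\mathbb R^{n-2}$ and set
$$T_i(z)=(T_i(z'),z''),\qquad\xi(z)=(z;T_1(z),\dots,T_m(z)).$$
By (5) and (7), the star $\xi(z)$ is balanced if $|z'|=1$, and it is not balanced if $0<|z'|<1$.

**2.1. Rigidity lemma.** *Let $z\in\mathbb R^n$ and $0<|z'|<1$. In the unit disc of the plane $\mathbb R^2\times\{z''\}$, draw the chords $[z_j^-,z_j^+]$ through $z$ perpendicular to $e_j$, $j=1,2,3$. Then no balanced star with pole $z$ is compatible with all six stars $\xi(z_j^\pm)$.*

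*Proof.* Assume that $(z;x_1,\dots,x_m)$ is such a star. Fix $i$, and let $z^\pm$ be the ends of the chord perpendicular to $e_i$.

The map $T_i$ is constant on this chord. Therefore the restriction of $S=2\lambda_iT_i-\mathrm{id}$ to the chord is a reflection in a point. By (2), the point $y=2\lambda_ix_i-z$ satisfies
$$|y-S(z^\pm)|\le|z-z^\pm|.$$
On the other hand,
$$|S(z^+)-S(z^-)|=|z-z^+|+|z-z^-|.$$
So equality holds in the triangle inequality, and $y=S(z)$; this is the simplest case of Kirszbraun rigidity.

Hence $x_i=T_i(z)$ for every $i$. Thus our star is $\xi(z)$, which is not balanced. ∎

## 3. Equal determinants

We now extend the functions $g(t_j)$ from the unit disc to the plane. The gradient of each extension will collapse the disc to a slit. Condition (c) below is what will make the densities of all the leaves smooth across these slits.

**3.1. Proposition.** *There are convex $C^1$ functions $U_1,U_2,U_3\colon\mathbb R^2\to\mathbb R$ and numbers $s_0>0$, $R>2$ with the following properties.*

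*(a) $U_j=g(t_j)$ for $|z|\le1$, and $U_j=\frac{\alpha_j}2|z|^2$ for $|z|\ge R$.*

*(b) On $\{|z|\ge1\}$, the functions $U_j$ are smooth up to the boundary and $U_1+U_2+U_3=\frac12|z|^2$. Their Hessians are positive definite for $|z|>1$.*

*(c) On $\{1\le|z|\le1+s_0\}$, the three determinants $\det D^2U_j$ coincide. Their common value is positive on the unit circle, except at the six points $\pm e_j$.*

*Proof.* We use polar coordinates $(r,\theta)$ and write $s=r-1$ and $N=z/r$.

*Step 1: an extension without condition (c).* For $r\ge1$, set
$$v_j=g(t_j)+\tfrac13W.$$
By (4), $\sum v_j=\frac12|z|^2$. For $1\le r\le2$, formula (5) gives
$$D^2v_j\ge\tfrac13D^2W=\tfrac b2(r^2-1)\,I+b\,z\otimes z\ge b\,(s\,I+N\otimes N).\tag{8}$$

If $r\ge2$, then at least two of the numbers $|t_j|$ are at least $r/2\ge1$. For these two we have $k''(t_j)\ge3b$, and for the remaining one $k''(t_j)\ge-b$. The sum of any two of the forms $e_j\otimes e_j$ is at least $\frac12I$. Hence $D^2W\ge\frac b2I$, and
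$$D^2v_j\ge\tfrac b6\,I\quad\text{for }r\ge2.\tag{9}$$

*Step 2: an exact solution near the circle.* We look for functions $u_j=g(t_j)+\psi_j$ and $\rho$ near the unit circle such that
$$\det D^2u_j=\rho\quad(j=1,2,3),\qquad\sum_j\partial_r^2\psi_j=\partial_r^2W,\tag{10}$$
and $\psi_j=\partial_r\psi_j=0$ at $r=1$.

In the orthonormal polar frame,
$$D^2\psi=\begin{pmatrix}\partial_r^2\psi&\partial_r\bigl(\tfrac1r\partial_\theta\psi\bigr)\\[2pt] \partial_r\bigl(\tfrac1r\partial_\theta\psi\bigr)&\tfrac1r\partial_r\psi+\tfrac1{r^2}\partial_\theta^2\psi\end{pmatrix}.\tag{11}$$
Therefore
$$\det D^2u_j=A_j\,\partial_r^2\psi_j+B_j,$$
where $A_j$ and $B_j$ are analytic functions of $z$ and of $\partial_r\psi_j$, $\partial_\theta\psi_j$, $\partial_r\partial_\theta\psi_j$, $\partial_\theta^2\psi_j$. On the initial data we have $B_j=0$ and $A_j=\tau_j$, where
$$\tau_j=g''(t_j)\,(1-t_j^2)\ge0.$$

Regard (10) as a linear system for $\partial_r^2\psi_1,\partial_r^2\psi_2,\partial_r^2\psi_3$ and $\rho$. On the initial data its determinant is, up to sign,
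$$\sigma=\tau_1\tau_2+\tau_2\tau_3+\tau_3\tau_1.$$
The function $\tau_j$ vanishes only at $\pm e_j$, so $\sigma>0$ on the whole circle. Thus (10) can be solved for the $\partial_r^2\psi_j$, and the Cauchy–Kovalevskaya theorem provides unique analytic local solutions. By uniqueness, they fit together in a neighborhood of the circle.

Since $W=\partial_rW=0$ at $r=1$, we have $\sum\psi_j=W$. By (4), $\sum u_j=\frac12|z|^2$.

Write
$$\psi_j=\tfrac12a_j(\theta)\,s^2+O(s^3).$$
On the circle, (10) says that $\tau_ja_j=\rho$ and $\sum a_j=3b$. Hence
$$a_1=3b\,\frac{\tau_2\tau_3}\sigma,\quad a_2=3b\,\frac{\tau_3\tau_1}\sigma,\quad a_3=3b\,\frac{\tau_1\tau_2}\sigma,\quad\rho|_{r=1}=3b\,\frac{\tau_1\tau_2\tau_3}\sigma.$$
In particular, $0\le a_j\le3b$. Also, $\rho>0$ on the circle away from the points $\pm e_j$.

At $\pm e_j$ we have $a_j=3b$. Along the rays through these two points, (11) gives
$$D^2u_j=\begin{pmatrix}g''(1)+3b+O(s)&O(s)\\O(s)&3b\,s+O(s^2)\end{pmatrix}.$$
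So $\partial_r\rho>0$ at each of the six zeros of $\rho$ on the circle. Consequently $\rho\ge\mathrm{const}\cdot s$ for all small $s>0$, with a positive constant.

The Hessians $D^2u_j$ are bounded and have positive trace near the circle. Hence $D^2u_j\ge c_0\,s\,I$ for some $c_0>0$ and all small $s>0$. Since $g$ is convex, (11) also gives
$$D^2u_j\ge a_j\,N\otimes N-C\,s\,I.$$
Taking a suitable convex combination of these two inequalities, we find $0<c\le b$ and $0<s_1<1$ such that
$$D^2u_j\ge c\,(s\,I+a_j\,N\otimes N)\quad\text{for }0<s\le s_1.\tag{12}$$

*Step 3: passing from $u_j$ to $v_j$.* Fix a smooth nondecreasing function $\zeta$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and such that $\zeta''\ge0$ wherever $\zeta\le\frac12$. For large $L$, set
$$\chi(s)=\zeta\bigl(1+\tfrac1L\ln\tfrac s{s_1}\bigr),\qquad\tilde u_j=u_j+\chi\cdot(v_j-u_j).$$
Then $\sum\tilde u_j=\frac12|z|^2$. Moreover, $\tilde u_j=u_j$ for $s\le s_0:=s_1e^{-L}$, and $\tilde u_j=v_j$ for $s\ge s_1$.

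Note that
$$v_j-u_j=\tfrac12(b-a_j)\,s^2+O(s^3),\qquad s|\chi'|+s^2|\chi''|=O(1/L).$$
Therefore, for $0<s\le s_1$,
$$D^2\tilde u_j=(1-\chi)D^2u_j+\chi\,D^2v_j+(b-a_j)\,\kappa\,N\otimes N+O(s/L),$$
where
$$\kappa=2s\chi'+\tfrac12s^2\chi''=\frac{3\zeta'}{2L}+\frac{\zeta''}{2L^2}.$$
Choose $L$ so large that $|\kappa|\le c/2$ and the error term has norm at most $cs/2$. By (8) and (12),
$$D^2\tilde u_j\ge\tfrac c2\,s\,I+\beta\,N\otimes N,\qquad\beta=c\,\bigl((1-\chi)a_j+\chi b\bigr)+(b-a_j)\,\kappa.$$

We claim that $\beta\ge0$.

- If $a_j\ge b$, then $\beta\ge cb-2b|\kappa|\ge0$.
- If $a_j<b$ and $\kappa\ge0$, then both terms in $\beta$ are nonnegative.
- If $a_j<b$ and $\kappa<0$, then $\zeta''<0$. Hence $\chi>\frac12$, and $\beta\ge\frac12cb-b|\kappa|\ge0$.

So $D^2\tilde u_j$ is positive definite for $0<s\le s_1$. By (8) and (9), the same holds for all $s>0$.

*Step 4: passing to the quadratic functions.* Set $q_j=\frac{\alpha_j}2|z|^2$. For $r\ge2$, we have $q_j-v_j=O(r^2)$ and $\nabla(q_j-v_j)=O(r)$. For large $L'$ and $r\ge1$, define
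$$U_j=\tilde u_j+\zeta\bigl(\tfrac1{L'}\ln\tfrac r2\bigr)\cdot(q_j-\tilde u_j).$$
For $r\ge2$, the Hessian $D^2U_j$ differs from a convex combination of $D^2v_j$ and $\alpha_jI$ by $O(1/L')$. By (9), it is positive definite if $L'$ is large. Since $\sum\alpha_j=1$, we still have $\sum U_j=\frac12|z|^2$. Set $R=2e^{L'}$.

Finally, put $U_j=g(t_j)$ in the unit disc. Since $\psi_j$ and its gradient vanish on the circle, $U_j$ is $C^1$. It is piecewise smooth with nonnegative Hessian, and hence convex. ∎

## 4. Flat spaces

Set
$$T_j=\frac1{\alpha_j}\nabla U_j\colon\mathbb R^2\to\mathbb R^2.$$
This extends (6), and $T_j$ is the identity outside the disc $D_R=\{|z|\le R\}$. The image of the closed unit disc under $T_j$ is a segment $I_j$, which we call the $j$-th *slit*.

**4.1. Lemma.** *The map $T_j$ sends $D_R$ to itself and restricts to a diffeomorphism*
$$\{|z|>1\}\to\mathbb R^2\setminus I_j.$$
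*The function*
$$f_j=\frac{\det DT_1}{\det DT_j}\circ T_j^{-1}$$
*extends from $\mathbb R^2\setminus I_j$ to a smooth positive function on $\mathbb R^2$, equal to $1$ outside $D_R$.*

*Proof.* The map $T_j$ is continuous and equals the identity outside a compact set, so it is onto. Its fibers are convex, since it is the gradient of a convex function. It is a local diffeomorphism on $\{|z|>1\}$, so any fiber that meets this set is a single point. This proves the first statement.

By 3.1(c), we have $f_j=\alpha_j^2/\alpha_1^2$ on $T_j(\{1<|z|<1+s_0\})$. The union of this set with $I_j$ is open, since its complement is the closed set $T_j(\{|z|\ge1+s_0\})$. So $f_j$ extends across the slit as a constant. ∎

*Proof of the main theorem.* Consider the functions
$$\varphi_j=\tfrac12|z|^2-\frac{U_j}{\alpha_j}.$$
They are supported in $D_R$, and $T_j=\mathrm{id}-\nabla\varphi_j$. For $i>3$, set $\varphi_i=\varphi_3$, $T_i=T_3$ and $f_i=f_3$. By 3.1 and (4), the function
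$$w=\sum_{i=1}^m\lambda_i\varphi_i$$
equals $W$ on the unit disc and vanishes outside it. Thus $w\ge0$, and $w>0$ exactly on the open unit disc.

*Moving the construction to $X$.* If $X=\mathbb R^n$, regard $\varphi_i$ and $f_i$ as functions of the first two coordinates. Let $\gamma$ be one of the following probability densities:

- the uniform density on the cube $Q=[-R,R]^n$;
- a smooth positive density $\gamma_1(z')\gamma_2(z'')$ with finite second moment, where $\gamma_1$ is constant on $D_R$.

If $X=\mathbb R^n/\Lambda$, take the plane spanned by two independent vectors of the dual lattice. The orthogonal projection of $\Lambda$ to this plane is a lattice. After rescaling $X$, we may assume that the translates of $D_R$ by this lattice are disjoint. Copy $\varphi_i$ and $f_i$ to every translate and pull them back to $\mathbb R^n$. The resulting functions are $\Lambda$-periodic. Let $\gamma$ be the constant probability density on $X$.

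In all cases, $\frac12|z|^2-\varphi_i$ is a convex $C^1$ function on $\mathbb R^n$. Its gradient $T_i$ defines a map $X\to X$, and $\gamma\circ T_i=\gamma$.

*The measures.* Set
$$\nu=\det DT_1\cdot\gamma\,dz,\qquad\mu_i=f_i\,\gamma\,dx.$$
The density of $\nu$ vanishes on the open set $\{w>0\}$. By Lemma 4.1 and change of variables, $(T_i)_\#\nu=\mu_i$ for every $i$. Since $f_1=1$, we have $\mu_1=\gamma\,dx$, so all these are probability measures. The densities of the $\mu_i$ have the required regularity.

Let $\pi$ be the distribution of the star $\xi(z)=(z;T_1(z),\dots,T_m(z))$, where $z$ has distribution $\nu$.

*Optimality.* We use the duality argument of [1]. For $x\in\mathbb R^n$, set
$$\omega_i(x)=\inf_{z\in\mathbb R^n}\bigl\{\tfrac12|z-x|^2-\varphi_i(z)\bigr\}.$$
This function is bounded, and it is periodic in the case of the torus. The expression in braces is convex in $z$, with gradient $T_i(z)-x$. Therefore
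$$\tfrac12|z-x|^2\ge\varphi_i(z)+\omega_i(x),\tag{13}$$
with equality if and only if $x=T_i(z)$.

The same statement holds on the torus. Indeed, the right-hand side of (13) does not depend on the lifts of $z$ and $x$, and the distance on the torus is the least distance between lifts.

Summing (13) with the weights $\lambda_i$, we get
$$\tfrac12E(z;x_1,\dots,x_m)\ge w(z)+\sum_i\lambda_i\,\omega_i(x_i).$$
The mean of the last sum is the same for all plans, and $w\ge0$. The plan $\pi$ gives equality and is concentrated on $\{w=0\}$. So $\pi$ is optimal.

Moreover, every optimal plan is concentrated on the stars $\xi(z)$ with $w(z)=0$. The measure $\mu_1$ vanishes on the slits, and off the slits $T_1$ has a single-valued inverse. So the first leaf determines the star almost surely, and $\pi$ is the only optimal plan.

*The singularities.* Approach the hypersurface $|z'|=1$ from outside. By 3.1(c), the density of $\nu$ has a positive limit unless $z'$ tends to one of the points $\pm e_j$. On the inner side the density is zero. This proves (i).

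The maps in (ii) are $T_1^{-1}$ and $T_i\circ T_1^{-1}$. Let $z^\pm$ be the two ends of a chord perpendicular to $e_1$, and let $p=T_1(z^+)=T_1(z^-)$. In every neighborhood of $p$, the map $T_1^{-1}$ takes values arbitrarily close to $z^+$ on a set of positive measure, and the same is true for $z^-$. So it has no continuous version.

For $i\ge2$ we have $\langle z^+,e_i\rangle\ne\langle z^-,e_i\rangle$. Since $g'$ is strictly increasing, $T_i(z^+)\ne T_i(z^-)$. Hence $T_i\circ T_1^{-1}$ has no continuous version either. ∎

## 5. Blow-up

In this section we prove Theorem 1.2. Approximation has long been used to carry a singular transport over to smooth densities; see [11].

Denote by $\bar\mu_i$, $\bar\nu$ and $\bar\pi$ the measures and the plan constructed in Section 4 for the cube $Q\subset\mathbb R^n$, where $n=\dim M$. Then
$$\operatorname{supp}\bar\pi=\{\,\xi(z):z\in Q,\ |z'|\ge1\,\}.$$
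The convex hull of $\operatorname{supp}\bar\nu$ is $Q$.

Fix a point of $M$. Let $M_\delta$ be the manifold $M$ with its distances divided by $\delta$. Normal coordinates at the chosen point identify larger and larger balls in $M_\delta$ with balls in $\mathbb R^n$. As $\delta\to0$, the distance of $M_\delta$ converges to the Euclidean one, uniformly on bounded sets. Convergence of points and measures will refer to these coordinates.

For small $\delta$, we may regard $\bar\mu_i$ as measures on $M_\delta$. Let $\mathcal U_\delta$ be the set of arrays $(\mu_1,\dots,\mu_m)$ such that
$$W_2(\mu_i,\bar\mu_i)<\delta\quad\text{in }M_\delta\text{ for every }i.$$
This set is nonempty and weakly open.

**5.1. Lemma.** *Let $\delta\to0$ along a sequence, and let $\pi_\delta$ be optimal plans for arrays in $\mathcal U_\delta$.*

*(a) Every star in $\operatorname{supp}\bar\pi$ is a limit of stars in $\operatorname{supp}\pi_\delta$.*

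*(b) Suppose that the poles of stars $\xi_\delta\in\operatorname{supp}\pi_\delta$ converge to an interior point $z_0$ of $Q$. Then a subsequence of $\xi_\delta$ converges to a balanced star that is compatible with every star in $\operatorname{supp}\bar\pi$. In particular, $z_0'=0$ or $|z_0'|\ge1$.*

*Proof; (a).* Use $\bar\nu$ as a competitor for the barycenter. We see that the upper limit of the mean energies of $\pi_\delta$ is at most the mean energy of $\bar\pi$.

The distributions of the leaves converge to $\bar\mu_i$, and the mean energies are bounded. So the plans $\pi_\delta$ are tight. Any partial limit is a plan for $\bar\mu_1,\dots,\bar\mu_m$, and it is optimal by lower semicontinuity of the mean energy. By uniqueness, $\pi_\delta\to\bar\pi$. This implies (a).

*(b).* Write $\xi_\delta=(z_\delta;x_{1,\delta},\dots,x_{m,\delta})$. Let us show first that the leaves stay bounded.

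Assume that $d_\delta=|z_\delta-x_{i,\delta}|\to\infty$ along a subsequence. Passing to a further subsequence, we may assume that the initial directions of minimizing geodesics from $z_\delta$ to $x_{i,\delta}$ converge to a unit vector $u$.

Since $z_0$ is an interior point of $Q$, there is $\bar z\in\operatorname{supp}\bar\nu$ with $\langle\bar z-z_0,u\rangle>0$. So we can choose $\ell>0$ and $\varepsilon>0$ such that
$$|\bar z-z_0-\ell u|<\ell-\varepsilon.$$
By (a), there are stars in $\operatorname{supp}\pi_\delta$ that converge to $\xi(\bar z)$. Denote their poles by $\bar z_\delta$ and their $i$-th leaves by $\bar x_{i,\delta}$.

Apply the triangle inequality through the point of the geodesic at distance $\ell$ from $z_\delta$. For small $\delta$, it gives
$$|\bar z_\delta-x_{i,\delta}|\le d_\delta-\varepsilon.$$
Now apply (1), keeping the old poles:
$$d_\delta^2-(d_\delta-\varepsilon)^2\le|z_\delta-x_{i,\delta}|^2-|\bar z_\delta-x_{i,\delta}|^2\le|z_\delta-\bar x_{i,\delta}|^2-|\bar z_\delta-\bar x_{i,\delta}|^2.$$
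The left-hand side tends to infinity and the right-hand side is bounded, a contradiction.

Thus a subsequence of $\xi_\delta$ converges to a star $\xi_0$ in $\mathbb R^n$. Inequality (1) passes to the limit for any fixed choice of the new poles. Applying it to $\xi_\delta$ and itself, we get that $\xi_0$ is balanced. Applying it to $\xi_\delta$ and the stars provided by (a), we get that $\xi_0$ is compatible with every star in $\operatorname{supp}\bar\pi$.

The last statement follows from the rigidity lemma (2.1), since its six stars belong to $\operatorname{supp}\bar\pi$. ∎

*Proof of Theorem 1.2.* Fix a ball $B$ whose closure lies in the interior of $Q$ and in the set $\{0<|z'|<1\}$. We will show that $\mathcal U_\delta$ and $B\subset M_\delta$ meet both conditions for all small $\delta$.

*(i).* Assume that the condition fails for a sequence $\delta\to0$. Then there are optimal plans $\pi_\delta$ whose supports contain stars with poles in $B$. A partial limit of these poles contradicts 5.1(b).

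*(ii).* Assume that, for a sequence $\delta\to0$, there are arrays in $\mathcal U_\delta$ such that $\mu_1$ has full support and admits a continuous optimal map $F_\delta$ to a barycenter. Use $F_\delta$ to glue an optimal plan $\pi_\delta$. The pairs $(z,x_1)$ that occur in $\operatorname{supp}\pi_\delta$ are then exactly the pairs $(F_\delta(x),x)$, $x\in M$.

Let $z^\pm$ be the ends of the chord
$$\{\,|z'|\le1,\ \langle z',e_1\rangle=\tfrac12,\ z''=0\,\}.$$
Its length is $\sqrt3$. Set $p=T_1(z^+)=T_1(z^-)$. By 5.1(a), there are points $x_\delta^\pm\to p$ such that $F_\delta(x_\delta^\pm)\to z^\pm$.

Join $x_\delta^+$ to $x_\delta^-$ by a minimizing geodesic. By continuity of $F_\delta$, it contains a point $x_\delta$ with
$$|F_\delta(x_\delta)-F_\delta(x_\delta^+)|=\tfrac12.$$
Note that $x_\delta\to p$. By 5.1(b), we obtain a limit star with first leaf $p$ and with a pole $z_0$ such that $|z_0-z^+|=\frac12$.

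In particular, $z_0'\ne0$, and therefore $|z_0'|\ge1$. Hence $\xi(z_0)\in\operatorname{supp}\bar\pi$. The limit star is compatible with $\xi(z_0)$ and has the same pole, so the two coincide. Thus $T_1(z_0)=p$.

The fiber $T_1^{-1}(p)$ is our chord. Since $|z_0'|\ge1$, we get $z_0=z^+$ or $z_0=z^-$. Both contradict $|z_0-z^+|=\frac12$. ∎

## 6. Remarks

**On the jump.** The hole is stable under weak perturbations of the data, but our proof of the jump relies on an exact solution. We have therefore proved discontinuity of the density only in flat spaces, and we have not shown that it is stable.

**6.1. Question.** *Is there a $C^\infty$-open set of triples of positive densities on the flat torus whose barycenters have discontinuous densities?*

**On log-concave measures.** The densities $f_2$ and $f_3$ are constant near the slits and near infinity, and we have little control over them in between. The construction says nothing about the following case.

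**6.2. Question.** *Suppose that $\mu_1,\dots,\mu_m$ have smooth, positive, uniformly log-concave densities on $\mathbb R^n$. Does their barycenter have a smooth positive density?*

**On partial regularity.** In the main theorem, the barycenter is smooth and positive outside a hole bounded by a smooth hypersurface. The example leaves room for a regularity theory of the kind known for obstacle problems.

**6.3. Question.** *For smooth positive densities on a flat torus, is there always an open set of full measure with respect to the barycenter on which its density is smooth and positive?*
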